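# Finite groups with the prime graph of an alternating or symmetric group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gorshkov and Staroletov proved that a finite group $G$ with the prime graph of $A_n$ or $S_n$, $n\ge19$, has an alternating or symmetric quotient $G/K$, where at most one prime divisor of $|K|$ exceeds $n/2$. We show that this exceptional prime never occurs, and we replace $n/2$ by a sharp bound of the size of a prime gap. This determines which of these groups are recognizable by their prime graph. For $n\ge10^5$ we obtain the alternating or symmetric quotient from the unlabelled graph. For sufficiently large $n$, the number of vertices and the independence number suffice.

## 1. Introduction

All groups are finite. The prime graph $\Gamma(G)$ has as vertex set the set $\pi(G)$ of prime divisors of $|G|$. Distinct primes $r,s$ are adjacent, written $r\sim s$, if $G$ has an element of order $rs$. We write $\alpha(G)$ for the largest size of a coclique in $\Gamma(G)$. For a real number $x$, $\pi(x)$ is the number of primes up to $x$. A group is *recognizable* if no other group has the same prime graph.

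Throughout, $L$ is $A_n$ or $S_n$ with $n\ge19$, and $p'<p$ are the two largest primes not exceeding $n$. In $\Gamma(L)$,
$$r\sim s\iff \mu(r)+\mu(s)\le n, \tag{1}$$
where $\mu(r)=r$, except that $\mu(2)=4$ when $L=A_n$.

### Previous results

The best general result I know is the following.

**Theorem (Gorshkov–Staroletov [GS]).** *If $\Gamma(G)=\Gamma(L)$, then $G$ has a normal subgroup $K$ with $G/K\cong A_t$ or $S_t$ and $t\ge p$. Moreover, $|K|$ is coprime to $p$ and has at most one prime divisor greater than $n/2$.*

Staroletov [St] had treated $A_n$ with $n-p\le3$. He showed that $A_n$ can be recognizable only if $p'=p-2$ and $n\le p+1$. In those cases the known results describe the nonabelian composition factor of $G$; see also [Ko, §4]. For small degrees see [MN]. Recognition by the unlabelled graph is known for certain individual sporadic and exceptional groups [CM, LP, CMZ].

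### New results

The first theorem strengthens the conclusion of [GS].

**Theorem 1.** *Let $n\ge19$ and $\Gamma(G)=\Gamma(L)$, with $K$ and $t$ as above. Then no prime greater than $n/2$ divides $|K|$. More precisely, let $r\in\pi(K)$. If $L$ is $S_{21}$ or $S_{22}$, then $r\le7$. For every other $L$, one of the following holds:*

1. *$r\sim p$, and hence $r\le n-p$;*
2. *$r\sim p'$, and hence $r\le n-p'$; moreover, either $t=p$, or $t=p+1$ and $r\mid t$.*

By [BHP], every prime divisor of $|K|$ is therefore $O(n^{0.525})$. Both bounds are attained, and both values of $t$ in (2) occur (§4).

The next two theorems weaken the hypothesis of [GS].

**Theorem 2.** *Let $n\ge10^5$, and suppose that $\Gamma(G)$ and $\Gamma(L)$ are isomorphic as abstract graphs. Then $G/K\cong A_t$ or $S_t$ for some normal subgroup $K$, and*
$$0\le\pi(n)-\pi(t)\le|\pi(K)|\le\deg_{\Gamma(L)}(p')\le\pi(n-p').$$

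**Theorem 3.** *Fix $0<c<1$. If $N=|\pi(G)|$ is sufficiently large and*
$$2\alpha(G)\ge N-cN/\log N,$$
*then $G$ has a quotient $A_t$ or $S_t$ with $\alpha(A_t)\ge\alpha(G)-1$. In particular, this holds if $n$ is sufficiently large, $|\pi(G)|\le|\pi(L)|$ and $\alpha(G)\ge\alpha(L)$.*

**Corollary 4.** *For $n\ge19$, the group $L$ is recognizable if and only if $L=A_n$ and either*

- *$n$ and $n-2$ are prime, or*
- *$n-1$ and $n-3$ are prime, and $n$ is a sum of two distinct primes greater than $3$.*

*Otherwise infinitely many groups have the prime graph of $L$. In the first case, if $n\ge10^5$, then $A_n$ is determined even by its unlabelled prime graph.*

Thus infinitely many alternating groups are determined by their prime graphs, labelled or not, exactly when there are infinitely many twin primes.

**Corollary 5.** *For all $n$ outside a set of density zero, $\Gamma(G)=\Gamma(L)$ if and only if $G$ has a normal subgroup $K$ such that every prime divisor of $|K|$ is at most $n-p$ and $G/K\cong A_t$ or $S_t$, where $t$ is composite and $\lfloor t/2\rfloor=\lfloor n/2\rfloor$.*

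The main new tool concerns modular representations. An element acts *freely* on a module if it fixes no nonzero vector. In characteristic $r$, the *natural module* $D_t$ is the nontrivial composition factor of the permutation module of degree $t$. A *spin module* of $2.A_t$ is a module in odd characteristic on which the centre acts by $-1$. Cycles of odd length are always lifted to elements of odd order.

**Theorem 6.** *Let $r\ne s$ be primes with $19\le s\le t$, and let $F=\overline{\mathbb F}_r$. Suppose that an $s$-cycle acts freely on an irreducible $F[2.A_t]$-module $W$. If $W$ is a spin module, assume that $s\ne29$, and that $r\ge11$ if $s=19$. Then $W\cong D_t$, and either $t=s$, or $t=s+1$ and $r\mid t$.*

For $s$-cycles in $A_s$, Thompson [Th] treated the range $r<s<2r$. See [PVS] for an account of this and of the results in characteristic zero.

The proofs of Theorems 1–3 use the classification of finite simple groups. Character tables enter our arguments only for $s=23,31$ in Lemma 2.3.

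## 2. Fixed vectors of long cycles

Let $s=2k+1\ge19$ be prime, and let $F=\overline{\mathbb F}_r$ with $r\ne s$. Let $S_s$ act on $\mathbb Z/s$, and put
$$g:x\mapsto x+1,\qquad \tau_x=(x,x+1),\qquad \Sigma=1+g+\dots+g^{s-1}.$$
We identify elements of the group algebra with operators on the module under discussion. Then $g$ acts freely if and only if $\Sigma=0$. Our method is to find a linear operation that annihilates each $g^i\ne1$ but not the identity.

The integers $j$ in the next two proofs are related to the ranks studied in [KLT].

**Lemma 2.1.** *Let $r$ be odd, and let $V$ be an $FS_s$-module with $\Sigma=0$. Then $(1-x)(1-y)=0$ for all double transpositions $x,y$ with disjoint supports.*

*Proof.* Given $k$ disjoint transpositions $\tau$ with signs $\varepsilon_\tau$, form the projector $E=\prod(1+\varepsilon_\tau\tau)/2$. By conjugacy, whether $E\ne0$ depends only on the number $j$ of minus signs. Let $J$ be the set of $j$ for which $E\neq0$.

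If $x$ and $y$ have a common $(-1)$-eigenvector, then $J$ meets $[2,k-2]$. We show that this is impossible.

Let $E\neq0$. Call any transposition $\tau$ *positive* if $\tau E=E\tau=E$, and *negative* if $\tau E=E\tau=-E$. If translation by $i$ carries a negative transposition to a positive one, then $Eg^{\pm i}E=0$. If these translations cover all nonzero residues up to sign, we obtain the contradiction
$$0=E\Sigma E=E.\tag{2}$$

*Step 1: $3\notin J$.* Give minus signs to $\tau_0$, $\tau_{2k-5}$ and $(2k-3,2k-1)$. Give plus signs to $\tau_2,\tau_4,\dots,\tau_{2k-8}$ and $(2k-2,2k)$. Up to sign, the translations obtained include
$$2,4,\dots,2k-8;\qquad 3,5,\dots,2k-7;\qquad 1.$$
Since $2k-7\ge k$, (2) applies.

*Step 2: if $j\in J$ and $2\le j\le k-2$, then $j+1\in J$.* Suppose not. Give minus signs to $\tau_0,\tau_2,\dots,\tau_{2j-4}$ and $(2j-2,2j)$. Let $\Delta$ be the set of remaining points. Pair off all points of $\Delta$ except one, $u$, using plus signs.

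Let $(a,b)$ be one of these pairs, and let $E'$ be the product of the other $k-1$ factors of $E$. Since $j+1\notin J$, we have $E'(1-(a,b))=0$, so $E=E'$. Thus $E$ commutes with $\operatorname{Sym}\{a,b,u\}$, and $(a,u)$ and $(b,u)$ are positive. It follows that every transposition of $\Delta$ is positive.

In particular $(2j-1,2j+1)$ is positive, and so is $\tau_z$ for $2j+1\le z\le s-2$. The latter range contains at least three integers. We obtain the translations $1$ and $5,6,\dots,s-2$, so (2) applies.

Applying Step 2 to $V\otimes\mathrm{sgn}$ gives $j-1\in J$ as well. Hence, if $J$ meets $[2,k-2]$, it contains $3$, contrary to Step 1. ∎

**Lemma 2.2.** *Let $r=2$, and let $V$ be an $FS_s$-module with $\Sigma=0$. Then $(1-x)(1-y)=0$ for all disjoint $3$-cycles $x,y$.*

*Proof.* For a $3$-cycle $c$, the element $e_c=c+c^{-1}$ is the projector onto $(1-c)V$. Let $j$ be the largest number of disjoint $3$-cycles for which $e=\prod e_c\ne0$. Suppose that $j\ge2$.

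Place these cycles on the triples $\{3b,3b+1,3b+2\}$, $0\le b<j$, and let $\Delta=\{3j,\dots,s-1\}$. By maximality, $\operatorname{Alt}(\Delta)$ acts trivially on $eV$. Since $r=2$, the fixed space of $\operatorname{Sym}(\Delta)$ in $eV$ is nonzero. As $e_cFS_3\cong M_2(F)$, this fixed space contains the $S_3^{\,j}$-module $M^{\otimes j}$, where $M$ is the two-dimensional irreducible $FS_3$-module.

For a subset $B\subseteq\{0,\dots,j-1\}$, to be chosen below, put
$$(x_b,y_b)=\begin{cases}(3b+1,\,3b)&b\in B,\\(3b,\,3b+1)&b\notin B,\end{cases}\qquad X=\{x_b\},\quad Y=\{y_b\}\cup[3j,s-2].$$
In the $b$-th tensor factor take a nonzero vector fixed by $\tau_{y_b}$. It is not fixed by $\tau_{x_b}$. The tensor product $w$ of these vectors is fixed by $\tau_y$ for all $y\in Y$, and
$$Rw\ne0,\qquad\text{where } R=\prod_{x\in X}(1+\tau_x).$$
If $i=y-x$ with $y\in Y$ and $x\in X$, then $\tau_x$ fixes $g^{-i}w$, so $Rg^{-i}w=0$. It therefore suffices to choose $B$ so that $Y-X$ contains every nonzero residue, since then $0=R\Sigma w=Rw$. Note that $3\nmid|\Delta|$.

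*Case $|\Delta|\ge5$.* Take $B=\{j-1\}$. The set $X$ runs from $0$ to $3j-2$ in steps of at most $4$. Hence $[3j,s-2]-X=[2,s-2]$. The differences $y_b-x_b$ give $\pm1$.

*Case $|\Delta|=4$.* Here $j\ge5$. Take $B=\{0,1\}$. The set $X$ runs from $1$ to $3j-3$ in steps of at most $3$, so $[3j,s-2]-X=[3,s-3]$. Also $y_b-x_b$ gives $\pm1$, while $y_1-x_0=2$ and $y_2-x_3=-2$.

*Case $|\Delta|\in\{1,2\}$.* Here $j\ge6$. Take $B=\{0,1,3\}$. The differences $y_b-x_{b'}$ include the three families
$$3d\ \ (1\le|d|\le j-1),\qquad 3d+1\ \ (|d|\le j-3),\qquad 3d-1\ \ (|d|\le3).$$
They arise when exactly one, neither, or both of $b,b'$ lie in $B$, respectively.

- If $s=3j+1$, the first family covers the integers $\equiv0,1\pmod3$ in $[3,s-3]$. The second covers $1$ and the integers $\equiv2\pmod3$ in $[11,s-2]$. The third covers $2,5,8,-1$.
- If $s=3j+2$, the first family covers the integers $\equiv0,2\pmod3$ in $[3,s-3]$. The second covers $-2$ and the integers $\equiv1\pmod3$ in $[1,s-10]$. The third covers $2,-1,-4,-7$. ∎

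**Lemma 2.3.** *Suppose that $s\ne29$, and that $r\ge11$ if $s=19$. Then $g$ does not act freely on any nonzero spin module of $2.A_s$.*

*Proof.* Suppose it does. Induce the module to the double cover $2.S_s$ in which transpositions lift to involutions. Since all subgroups of order $s$ are conjugate in $2.A_s$, we get a module $V\neq0$ with $\Sigma=0$. Lifts of disjoint transpositions anticommute on $V$.

*Case $s\ge37$.* Choose a lift $\sigma_0$ of $\tau_0$, and put $\sigma_x=g^x\sigma_0g^{-x}$ and $x^*=-1-x$. Let $a$ be a lift of $(k-1,k+1)$, and let $b=gag^{-1}$. Define involutory linear operators on $\operatorname{End}(V)$ by
$$\theta_x(u)=\sigma_xu\sigma_{x^*},\qquad \psi(u)=aub.$$
Let $h$ be the largest even integer not exceeding $k$. For primes $s\ge37$ we have $h\ge18$ and $3h\ge s+17$. Put
$$B=\{5,7,\dots,h-5\}\cup\{-3,\,2-h\},\qquad P=(1-\theta_0)(1-\psi)\prod_{x\in B}(1-\theta_x)(1+\theta_{x^*}).$$
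The transpositions $\tau_x$ with $x\in B\cup B^*$ are pairwise disjoint and supported in $\pm[2,h-2]$. Thus the left multipliers occurring in $P$ have pairwise disjoint supports, as do the right multipliers. Hence the factors of $P$ commute.

We claim that $P(g^i)=0$ for $i\ne0$. For $i=\pm1$, this follows from $\theta_0(g)=g$ and $\psi(g^{-1})=g^{-1}$.

Now let $x\ne y$ both lie in $B$ or both lie in $B^*$, and put $i=x+y+1$. Then $P\theta_x\theta_y=P$, whereas
$$\theta_x\theta_y(g^i)=\sigma_x\sigma_y\,g^i\sigma_{y^*}\sigma_{x^*}=\sigma_x\sigma_y\sigma_x\sigma_y\,g^i=-g^i.$$
So $P(g^i)=0$. Pairs in $B$ give the following values of $i$:
$$3,5,\dots,h-7;\qquad -2,-4,\dots,-(h-8);\qquad 13,15,\dots,2h-11.$$
Pairs in $B^*$ give their negatives. The first two lists cover $\pm[2,h-7]$. If $h-6\le i\le s-h+6$, the odd one of $i$ and $s-i$ lies in the third list. This proves the claim.

A product of two lifts of transpositions commutes with every lift of a transposition disjoint from both. Also $(\sigma_x\sigma_{x^*})^2=-1$ for $x\in B$. Expanding gives
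$$P(1)=(1-\sigma_0\sigma_{-1})(1-ab)\prod_{x\in B}2(1-\sigma_x\sigma_{x^*}).$$
Every factor except the first is invertible, because $z^2=-1$ implies $(1-z)(1+z)=2$. The first factor is nonzero: otherwise all the $\sigma_x$ would coincide, although some of them anticommute. Therefore $P(\Sigma)=P(1)\ne0$, a contradiction.

*Case $s=23$ or $31$.* Take $X=M_{23}<A_{23}$ or $X=SL_5(2)<A_{31}$. These groups have trivial Schur multiplier, so they lift to $2.A_s$. Their ordinary and Brauer character tables [At, JLPW] show that, in odd characteristic $r\ne s$, the only irreducible $FX$-module on which elements of order $s$ act freely is the deleted permutation module. Hence all composition factors of $V|_X$ are of this form.

The Brauer character of this module has value $6$ at an involution of $M_{23}$, and value $14$ at a transvection of $SL_5(2)$. However, a lift of an even involution is conjugated to its negative by a lift of one of its transpositions. So the Brauer character of $V$ vanishes there, a contradiction.

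*Case $s=19$, $r\ge11$.* Let $\varphi$ be a faithful irreducible Brauer character of $2.A_{19}$. By [KT, Theorem A], $\varphi(1)\ge256$.

Either $\varphi$ has defect zero, or it is an edge of a Brauer tree with at most $17$ vertices. In the second case, take the alternating sum over the smaller side of this edge. In both cases $\varphi$ is, on $r$-regular elements, a signed sum of at most eight distinct faithful ordinary irreducible characters.

For $i\not\equiv 0\pmod{19}$, column orthogonality gives $\sum_{\chi\text{ faithful}}|\chi(g^i)|^2=38-19=19$. Thus $|\varphi(g^i)|\le\sqrt{8\cdot19}<13$, and
$$\sum_{i=0}^{18}\varphi(g^i)>256-18\cdot13>0.$$
So $g$ has a nonzero fixed vector, a contradiction. ∎

**Proof of Theorem 6.** By Lemma 2.3, $W$ is an $FA_t$-module, and it is nontrivial. Let $\mathcal C$ be the class of $3$-cycles if $r=2$, and of double transpositions otherwise. Apply Lemmas 2.1 and 2.2 to $\operatorname{Ind}_{A_s}^{S_s}W$, and use conjugacy in $A_t$. This gives
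$$(1-x)(1-y)W=0\quad\text{for all }x,y\in\mathcal C\text{ with disjoint supports}.\tag{3}$$
We check that (3) characterizes $D_t$; for recognition results of this kind, see [CDW].

By (3), a nonzero vector of $(1-x)W$ is fixed by the pointwise stabilizer of four points. So there is a nonzero $A_t$-equivariant map $w$ from ordered quadruples of distinct points to $W$. It is not constant, so we may assume that it depends on the first coordinate. Put
$$d(a,a')=w(a,b_1,b_2,b_3)-w(a',b_1,b_2,b_3).$$
This value is unchanged if some $b_i$ is replaced by a new point $b_i'$. To see this, apply (3) to $w(a,b_1,b_2,b_3)$, where $x$ sends $a$ to $a'$, $y$ sends $b_i$ to $b_i'$, and all other points they move are new.

Thus $d$ is a well-defined nonzero equivariant map with $d(a,a')+d(a',a'')=d(a,a'')$. Hence $e_a-e_{a'}\mapsto d(a,a')$ is a nonzero homomorphism to $W$ from the sum-zero submodule of the permutation module. Therefore $W\cong D_t$.

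Finally, the fixed space of an $s$-cycle on $D_t$ has dimension $t-s$ if $r\nmid t$, and $t-s-1$ if $r\mid t$. ∎

## 3. Extensions by an arbitrary normal subgroup

We start with a standard Frattini reduction.

**Lemma 3.1.** *Let $G/K=S$ be nonabelian simple. Let $r\in\pi(K)$ be nonadjacent in $\Gamma(G)$ to some $s\in\pi(S)\setminus\{r\}$. Then some section $H$ of $G$ has a faithful irreducible $\overline{\mathbb F}_rH$-module $W$ with the following properties.*

1. *$H$ has a nilpotent normal $r'$-subgroup $Q$, of order dividing $|K|$, which contains every proper normal subgroup of $H$ and satisfies $H/Q\cong S$. In particular, $H$ is perfect.*
2. *If $\ell\ne r$ is a prime nonadjacent to $r$ in $\Gamma(G)$, then every element of order $\ell$ in $H$ acts freely on $W$.*

*Proof.* Let $R$ be a Sylow $r$-subgroup of $K$. By the Frattini argument, we can choose $H_0\le N_G(R)$ minimal subject to $H_0K=G$. Then $H_0\cap K\le\Phi(H_0)$. So $H_0\cap K$ is nilpotent and contains every proper normal subgroup of $H_0$.

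Let $W$ be an irreducible $H_0$-submodule of $\overline{\mathbb F}_r\otimes\Omega_1(Z(R))$. If a nontrivial $\ell$-element, $\ell\ne r$, fixes a nonzero vector of $W$, then it centralizes a nontrivial element of $R$, and so $r\sim\ell$.

Taking $\ell=s$ shows that $W$ is nontrivial. Let $H$ and $Q$ be the images of $H_0$ and $H_0\cap K$ in $GL(W)$. Irreducibility gives $O_r(H)=1$, and both assertions follow. ∎

**Proposition 3.2.** *Let $G/K\cong A_t$ or $S_t$, and let $r\in\pi(K)$. Let $s\ne r$ be a prime with $19\le s\le t$ and $r\not\sim s$ in $\Gamma(G)$. If $s=29$, or if $s=19$ and $r\le7$, assume also that $2\not\sim s$. Then $t=s$, or $t=s+1$ and $r\mid t$. Moreover, $r\sim\ell$ for every prime $\ell<s$ other than $r$.*

*Proof.* We may assume that $G/K\cong A_t$. Take $H,Q,W$ from Lemma 3.1.

A Sylow $s$-subgroup of $H$ acts freely on $W$, so it is cyclic. As $H$ is perfect, $O_s(Q)$ is central. Then $H/O_{s'}(Q)$ is a perfect central extension of $A_t$ by an $s$-group, so $s\nmid|Q|$. Choose $g\in H$ of order $s$ mapping to an $s$-cycle.

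Every abelian normal subgroup of $H$ is central. Otherwise $H$ would permute its weight spaces on $W$ nontrivially, with kernel contained in $Q$. Then $g$ would have an orbit of length $s$ on these spaces, and hence a nonzero fixed vector.

We show that $Q$ equals $Z=Z(H)$. If not, choose a chief factor $E/Z$ of $H$ with $E\le Q$. It is elementary abelian and is centralized by the nilpotent group $Q$. By the previous paragraph, $Z(E)=Z$.

The element $g$ acts nontrivially on $E/Z$. Otherwise it would centralize $E$ by coprime action, which would force $C_H(E)=H$. In $A_t$, an $s$-cycle is conjugate to its $i$-th power for every nonzero square $i$ modulo $s$. So $g$ has at least $(s-1)/2$ nontrivial eigenvalues on $E/Z$, and
$$|E/Z:C_{E/Z}(g)|\ge2^{(s-1)/2}.$$

Let $\chi$ be an irreducible constituent of the Brauer character of $W$ restricted to the $r'$-group $E\langle g\rangle$. We regard $\chi$ as a complex character. The commutator form on $E/Z$ is nondegenerate. Hence $E$ has a unique irreducible character over the given faithful character of $Z$, and its degree is $|E/Z|^{1/2}$. Since $E\langle g\rangle/E$ is cyclic, $\chi$ extends this character.

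Coset representatives of $Z$ in $E$ form a basis of the corresponding matrix algebra. Conjugation by $g^i$ permutes this basis up to roots of unity. Taking traces gives $|\chi(g^i)|^2\le|C_{E/Z}(g)|$ for $0<i<s$. As $s\ge19$, we obtain
$$|\chi(g^i)|\le2^{-(s-1)/4}\chi(1)<\frac{\chi(1)}{s-1}.$$
Hence $\sum_{i=0}^{s-1}\chi(g^i)\ne0$, although $g$ acts freely. This contradiction shows that $Q=Z$.

Thus $H\cong A_t$ or $2.A_t$, and in the latter case $2\sim s$. So Theorem 6 applies. It gives $W\cong D_t$, $H\cong A_t$, and the stated values of $t$.

For a prime $\ell<s$, some element of order $\ell$ in $A_t$ fixes two points, and hence fixes a nonzero vector of $D_t$. If $\ell\ne r$, Lemma 3.1(2) gives $r\sim\ell$. ∎

**Corollary 3.3.** *If $G/K\cong A_t$ or $S_t$ with $t\ge58$, then each $r\in\pi(K)$ is adjacent to every prime $s\le t-2$ other than $r$.*

*Proof.* We may assume that $G/K\cong A_t$. Suppose that $r\not\sim s$. In Lemma 3.1, the Sylow $s$-subgroups of $H$ are then cyclic or generalized quaternion. Since $A_t$ contains $C_2^3$, and contains $C_s^2$ for odd $s\le t/2$, we get $s>t/2\ge29$. Proposition 3.2 now gives $s\ge t-1$, a contradiction. ∎

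## 4. The labelled graph

**Proof of Theorem 1.** By Ramanujan's form of Bertrand's postulate, $(n/2,n]$ contains at least three primes. In particular $n-p'<n/2$, so it suffices to prove the precise assertion.

Let $r\in\pi(K)$, so $r\neq p$. If $L$ is $S_{21}$ or $S_{22}$, suppose that $r\ge11$. If $r\sim p$, we have alternative (1), so assume that $r\not\sim p$.

We apply Proposition 3.2 with $s=p$, after checking its extra hypothesis. If $p=29$, then $n\le30$ and $2\not\sim p$. If $p=19$, then $2\sim p$ only for $S_{21}$ and $S_{22}$, where we have assumed $r\ge11$.

We obtain the stated values of $t$, and $r$ is adjacent to every other prime below $p$. Since $p'$ is not adjacent to the preceding prime, $r\ne p'$. Hence $r\sim p'$, which is alternative (2).

For $S_{21}$ and $S_{22}$, both alternatives contradict $r\ge11$. So $r\le7$ for these groups. ∎

**Sharpness.** If $r\le n-p$, then $\Gamma(C_r\times S_n)=\Gamma(S_n)$.

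The only expressions of $38$ and $22$ as sums of distinct primes are $38=7+31$ and $22=3+19=5+17$. Take $D_{37}$ over $\mathbb F_7$ and $D_{20}$ over $\mathbb F_5$. By (1),
$$\Gamma(D_{37}\rtimes A_{37})=\Gamma(A_{38}),\qquad \Gamma\bigl(C_3\times(D_{20}\rtimes S_{20})\bigr)=\Gamma(A_{22}).$$
In both examples $n-p'$ is a prime dividing $|K|$. They have $t=p$ and $t=p+1$, respectively.

**Proof of Corollary 4.** We first recall the unrecognizable cases; compare [St]. Below, $d\ge1$ is arbitrary.

If some vertex $r$ is adjacent to all others, then $C_r^d\times L$ has the same graph as $L$. This covers $A_n$ for $n\ge p+3$ and $S_n$ for $n\ge p+2$. For $n=p+2$ we have $\Gamma(A_n)=\Gamma(S_{p+1})$. So let $n\in\{p,p+1\}$.

If $2\sim p'$, then $D_n^d\rtimes L$, with $D_n$ over $\mathbb F_2$, has the same graph as $L$. Otherwise $L=A_n$ and $p'=p-2$. In that case, if $n=p+1$ is not a sum of two distinct primes greater than $3$, then $D_p^d\rtimes A_p$, with $D_p$ over $\mathbb F_3$, has the same graph as $L$.

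The two listed cases remain. Let $\Gamma(G)=\Gamma(L)$. Since $2\not\sim p'$, we have $G/K\cong A_p$ or $A_{p+1}$. By Theorem 1, every prime divisor of $|K|$ is adjacent to $p'$.

If $n=p$, then $p'$ is isolated. So $K=1$ and $G\cong A_p$.

If $n=p+1$, then $K$ is a $3$-group. The assumed expression of $n$ as a sum of two primes gives an edge of $\Gamma(G/K)$, which forces $t=p+1$. Now $3\not\sim p$, and $3\nmid t$ because $p-2$ and $p$ are prime. Theorem 1 gives $K=1$.

Finally, suppose that $n=p\ge10^5$, $p'=p-2$ and $\Gamma(G)\cong\Gamma(A_p)$. Theorem 2, proved in §5, gives $K=1$ and $\pi(t)=\pi(p)$. Thus $\Gamma(G)$ contains $\Gamma(A_p)$, and the two graphs have the same numbers of vertices and edges. They are therefore equal, and $G\cong A_p$. ∎

**Proof of Corollary 5.** Put $m=2\lfloor n/2\rfloor$. Almost all even integers $m$ have $\gg m/\log^2m$ representations as a sum of two primes [Va, Ch. 3]. Also $n-p'=O(n^{0.525})$ by [BHP]. So, outside a set of density zero, we have $m\ge p+5$, and each of $m$ and $m+2$ is a sum of two distinct primes greater than $n-p'$.

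Suppose that $\Gamma(G)=\Gamma(L)$. The two primes with sum $m$ are adjacent, and by Theorem 1 they do not divide $|K|$. So $t\ge m$. If $t\ge m+2$, the two primes with sum $m+2>n$ would be adjacent, which is impossible. Thus $t\in\{m,m+1\}$. Since $t>p+1$, the integer $t$ is composite, and only alternative (1) of Theorem 1 can occur.

Conversely, the stated conditions give $\Gamma(G/K)=\Gamma(L)$ by (1). Every prime divisor of $|K|$ is already adjacent to all other vertices of this graph. Hence $\Gamma(G)=\Gamma(L)$. ∎

## 5. The unlabelled graph

For a simple classical group $S$ over $\mathbb F_q$, write $q=v^f$ with $v$ prime. Let $m$ be the dimension if $S$ is linear or unitary. Otherwise let $m$ be the integer for which $S$ has type $B_m$, $C_m$, $D_m$ or ${}^2D_m$. Put $\varepsilon=-1$ for unitary groups and $\varepsilon=1$ otherwise. For an odd prime $\ell\ne v$, let $e(\ell)$ be the order of $\varepsilon q$ modulo $\ell$.

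We use the following published facts.

**(F1)** [GS, Lemma 10 of the arXiv version]. If $\rho$ is a coclique of $\Gamma(G)$ with $|\rho|\ge3$, then there are $K\trianglelefteq G$ and a nonabelian simple group $S$ with $S\le G/K\le\operatorname{Aut}S$, such that at most one member of $\rho$ divides $|G|/|S|$.

**(F2)** [VV]. A simple group $S$ with $\alpha(S)>12$ is alternating or classical. In the classical case $\alpha(S)\le(3m+5)/4$. For linear and unitary groups, $\alpha(S)\le(m+1)/2$.

**(F3)** [VV]. For such a classical group, let $\ell,\ell'\in\pi(S)\setminus\{2,v\}$ be distinct, with $3\le i=e(\ell)\le j=e(\ell')$.

- They are adjacent if $i=j$.
- In the linear and unitary cases, $j\le m$, and they are adjacent if $i+j\le m$.
- In the other cases, $j\le2m$, and they are adjacent if $i,j$ are even and $i+j\le2m-2$.
- In all cases, if $i,j$ are odd and $i+j>m$, they are adjacent exactly when $i\mid j$.

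**(F4)** [V, Lemma 3.8]. For such a classical group, the primes in $\pi(S)$ dividing the order of no proper parabolic subgroup are pairwise adjacent.

**(F5)** (Hall–Higman type theorem; [V, Lemma 3.6].) Let $T\rtimes\langle g\rangle$ act faithfully on a vector space of positive characteristic different from $v$. Suppose that $T$ is a $v$-group, $g$ has prime order $s\ne v$, and $[T,g]\ne1$. If $s$ is not a Fermat prime, then $g$ has minimal polynomial $x^s-1$.

The use of parabolic subgroups and of a four-vertex obstruction in the next proof follows [St, GS]. Those papers use the numerical values of the vertices. Here the values are unknown, and we use a counting argument instead.

**Proof of Theorem 2.** Let $\rho=\{u_1,u_2,\dots\}$ be the coclique of $\Gamma(G)$ corresponding to the primes in $(n/2,n]$, listed in decreasing order of those primes. By (1), every neighbour of $u_i$ is a neighbour of $u_{i+1}$.

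By [RS], $\pi(2x)-\pi(x)>3x/(5\log x)$ for $x\ge21$, and $\pi(x)<1.26x/\log x$ for $x>1$. By [D, Proposition 5.4], the interval $(x,x+x/\log^3x]$ contains a prime for $x\ge89693$. In this range $\log^3x>1480$, so $(n-n/246,n]$ contains at least six primes. Also $\log(n/246)>0.52\log n$. Hence
$$|\rho|>\frac{0.3\,n}{\log n},\qquad \deg u_6\le\pi(n/246)<\frac{n}{100\log n}.\tag{4}$$

Take $K$ and $S$ from (F1). By (F2), $S$ is alternating or classical. Suppose that it is classical. Then
$$m\ge\frac{4|\rho|-9}{3}>\frac{0.4\,n}{\log n}-3.\tag{5}$$

*Step 1: $|\pi(K)|\le1+\deg u_6$.* From $u_1,\dots,u_6$ discard, in turn:

- those dividing $|G|/|S|$: at most one, by (F1);
- those dividing $q(q^2-1)$: at most one, since $S$ has a section $PSL_2(q)\times PSL_2(q)$;
- the remaining Fermat primes: at most two, by (F3), since their values of $e$ lie in $\{4,8,16,\dots\}$;
- those dividing the order of no proper parabolic subgroup: at most one, by (F4).

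Some prime $s$ remains, and it divides the order of a proper parabolic subgroup $P$ of $S$.

Suppose that $r\in\pi(K)\setminus\{v\}$ and $r\not\sim s$. Apply Lemma 3.1 to the preimage of $S$ in $G$, obtaining $H,Q,W$. Let $T$ be a Sylow $v$-subgroup of the preimage of $O_v(P)$ in $H$. We have $s\nmid|Q|$. By the Frattini argument, $T$ is normalized by an element $g$ of order $s$ whose image lies in $P$.

The Borel–Tits theorem gives $C_P(O_v(P))\le O_v(P)$, so $[T,g]\ne1$. By (F5), $g$ has a nonzero fixed vector on $W$, contrary to Lemma 3.1. Thus every prime in $\pi(K)\setminus\{v\}$ is adjacent to $s$, which proves Step 1.

*Step 2: an obstruction avoiding $\pi(K)$.* Let $i$ be odd with $m/4<i\le m-1$. By Zsigmondy's theorem, choose a prime $a_i$ modulo which $v$ has order $if$, or order $2if$ in the unitary case. Then $a_i\in\pi(S)$ and $e(a_i)=i$. Moreover $a_i\nmid2f(q^2-1)$, so $a_i\nmid|\operatorname{Out}S|$.

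Consider the pairwise disjoint pairs $\{a_i,a_{3i}\}$ with $i$ odd and $m/4<i\le(m-1)/3$. By (5), their number is at least
$$\frac m{24}-\frac76>\frac{n}{60\log n}-2.$$
By (4) and Step 1, this exceeds $|\pi(K)|+2$. So two of the pairs, with indices $i\ne j$, consist of primes not dividing $|G|/|S|$. Adjacency among these four primes is the same in $G$ as in $S$.

The ratios $3j/i$ and $3i/j$ lie strictly between $2$ and $4$ and differ from $3$. Hence (F3) gives
$$a_i\sim a_{3i},\qquad a_j\sim a_{3j},\qquad a_i\not\sim a_{3j},\qquad a_j\not\sim a_{3i}.$$
By (1), the four corresponding weights $\mu$ in $\Gamma(L)$ would have a sum that is both at most $2n$ and greater than $2n$. This is a contradiction.

Therefore $S=A_t$, with $t\ge58$ by (4). By Corollary 3.3, each $r\in\pi(K)$ is nonadjacent to at most one other prime up to $t$. Together with (F1), this shows that $\rho\cap\pi(K)=\varnothing$, so $\rho\subseteq\pi(S)$.

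Each $r\in\pi(K)$ is therefore adjacent to $u_1$ or $u_2$, and hence to $u_2$. Thus $|\pi(K)|\le\deg_{\Gamma(L)}(p')$. The other inequalities follow from (1) and $\pi(G)=\pi(A_t)\cup\pi(K)$. ∎

For Theorem 3 we use a theorem of Stewart [Ste, Theorem 1 of the arXiv version]. Applied to the pair $(\pm q,1)$, it gives an absolute constant $C$ such that, for every prime power $q$ and every $i>C$, the cyclotomic value $\Phi_i(\pm q)$ has a prime divisor greater than
$$i\exp\!\Bigl(\frac{\log i}{104\log\log i}\Bigr).\tag{6}$$
The constant is absolute because, for integer pairs, Stewart's constant depends only on the number of distinct prime divisors of their product.

**Proof of Theorem 3.** Apply (F1) to a largest coclique, so that $\alpha(S)\ge\alpha(G)-1$. By (F2), it suffices to exclude classical $S$ when $N$ is large.

In the linear and unitary cases let $I=\{1,\dots,m\}$. Otherwise let $I$ consist of the positive odd integers up to $m-1$ and the positive even integers up to $2m-2$. Put $M=\max I$. By (F2),
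$$M\ge|I|\ge2\alpha(S)-5\ge N-\frac{cN}{\log N}-7.\tag{7}$$
By the order formulas, every prime divisor of $(\varepsilon q)^i-1$ with $i\in I$ divides $|S|$. We count small and large primes separately.

The set $I$ contains every positive even integer up to $M$. So, by Fermat's little theorem, every prime up to $M$ divides $|S|$.

For $i\in I$ with $i\ge M/\log^2M$, the bound (6) exceeds $M$ once $N$ is large. Hence $\Phi_i(\varepsilon q)$ has a prime divisor $\ell_i>M$. Since $\ell_i\nmid i$, we have $e(\ell_i)=i$, so these primes are distinct.

Combining the two counts with (7) and the prime number theorem gives
$$N\ge\pi(M)+|I|-\frac{M}{\log^2M}\ge N+(1-c-o(1))\frac N{\log N}.$$
This is a contradiction for large $N$.

For the last assertion, use $\pi(x)=x/\log x+x/\log^2x+O(x/\log^3x)$. It gives
$$2\alpha(L)\ge2\pi(n)-2\pi(n/2)=\pi(n)-(\log2+o(1))\frac{\pi(n)}{\log\pi(n)}.$$
We have $\log2<0.7$, and $x-0.7x/\log x$ is eventually increasing. Also $\alpha(L)\le N\le\pi(n)$, so $N\to\infty$ with $n$. The first assertion therefore applies with $c=0.7$. ∎

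**What is not proved.** I do not know whether alternatives (1) and (2) of Theorem 1 are exhaustive for $S_{21}$ and $S_{22}$; this would follow from Lemma 2.3 for $s=19$ and $r\le7$. Theorem 2 does not assert that $\pi(G)=\pi(L)$. The threshold in Theorem 3 has not been computed.
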